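\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\fX}{\mathfrak X}
\newcommand{\bQ}{\mathbb Q}

\title[Abundance and growth of fundamental groups]{Abundance in positive characteristic and the growth of fundamental groups}
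\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a normal Cartier divisor with semiample normal bundle and numerical dimension $\nu\geq 2$ on a normal projective variety $X$ of characteristic $p>0$. We show that if the unipotent fundamental group of the generic fibre of $D$ has polynomial growth of degree $g$, then $X$ has a rational fibration, with base of dimension at least $\nu-g$, such that $D$ is abundant as soon as it is abundant on the generic fibre. For fibres of Beauville--Bogomolov type this reduces the abundance of $D$ to lower dimension whenever $\nu>\frac12\dim X$. We also give a criterion for the invariance of the Kodaira dimension in positive and mixed characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The abundance conjecture predicts that a nef log canonical divisor is semiample, and in particular that its Iitaka dimension $\kappa$ equals its numerical dimension $\nu$. Bernasconi, Brivio and Stigant proved it for klt threefolds in mixed characteristic with residue characteristics $p>5$ (\cite{BBS}), starting from abundance on the generic fibre. A proof in characteristic $0$ and in every dimension has since appeared (\cite{OAI1}, see also \cite{HJL}). Over an algebraically closed field of characteristic $p>3$, the case of threefolds follows from \cite{Xu, OAI2} and earlier work (see \cite{BWX} for another proof when $p>42$). In characteristic $p$ and dimension at least four the conjecture is open.

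Since Miyaoka and Kawamata (\cite{Miy,Kaw92}), the central step has been the following. One is given a nef divisor $D\subset X$, proportional to the log canonical class, such that $\cO_D(D)$ is semiample. This line bundle defines a fibration $f\colon D\to B$ with log Calabi--Yau fibres, and one has to move these fibres out of $D$. In characteristic $0$ this is done with $L^2$ estimates (\cite{DHP}) or with Hodge theory (\cite{OAI1}). Neither is available in characteristic $p$, where the known arguments use that the fibres are curves or surfaces.

This article introduces a method for this step which works in every dimension and for every $p$. It depends on a single invariant of the generic fibre $F$ of $f$. Consider the vector bundles on $F$ which are iterated extensions of powers of $\cO_F(D)$. We say that $F$ has \emph{growth at most $g$} if such a bundle with simple top and Loewy length $j$ has rank $O(j^g)$ (Definition \ref{d-growth}). When $\cO_F(D)$ is trivial, this measures the growth of the completed group algebra of the unipotent fundamental group scheme of $F$. An abelian variety of dimension $g$ has growth $g$, whatever its $p$-rank.

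\begin{theorem}[Theorem \ref{t-main}]\label{i-main}
Let $X$ be a normal projective variety over an algebraically closed field of characteristic $p>0$. Let $D\subset X$ be a normal prime Cartier divisor such that $\cO_D(D)$ is semiample and $\nu:=\nu(D)\geq2$. Suppose that the generic fibre of the contraction defined by $\cO_D(D)$ has growth at most $g$.

Then there are a birational morphism $\mu\colon X'\to X$ and a contraction $\varphi\colon X'\to Z$ of normal projective varieties such that
\[
\nu(\mu^*D|_G)\leq \nu-\dim Z\leq g,
\]
where $G$ is the normalisation of the reduced geometric generic fibre of $\varphi$. If $\mu^*D|_G$ is abundant, then $D$ is abundant.
\end{theorem}

To prove it, we choose a subvariety $Y\subset X$ transversal to the fibres and regard the forms of degree $a$ on $Y$ as a section $e$ of a trivial vector bundle. We then perform elementary modifications along $D$, as in Langton's algorithm (\cite{Lan75}). At each step we keep only the numerically flat subbundle generated by $e$. The growth condition forces the ranks of these subbundles to increase slowly, while a degree estimate forces them to reach half of their final value after $O(a)$ steps. In the limit we obtain a formal subbundle of rank $O(a^g)$, and the associated map to a Grassmannian gives the fibration.

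This comparison of ranks and degrees is modelled on the algebraicity theorems of Bost and Bogomolov--McQuillan (\cite{Bost,BM}). In characteristic $0$ one would derive the degree estimate from the semipositivity of Hodge bundles, which fails in characteristic $p$. We prove it with an error term that depends only on the rank (Proposition \ref{p-degree}). The error becomes negligible once $e$ is replaced by a high Frobenius power.

The growth condition holds for the fibres suggested by the Beauville--Bogomolov decomposition (Definition \ref{d-BB}). Since $\dim F=\dim X-\nu$, Theorem \ref{i-main} and Lemma \ref{l-BB} give the following.

\begin{corollary}
Let $X$ and $D$ be as in Theorem \ref{i-main} and let $n=\dim X$. Suppose that $F$ is of Beauville--Bogomolov type, with abelian factor of dimension $g$. Then $D$ is abundant provided it is abundant on a variety $G$, the generic fibre of a rational fibration of $X$, with
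\[
\dim G\leq n-\nu+g\leq 2(n-\nu).
\]
In particular $\dim G<n$ if $\nu>n/2$, and $D$ is abundant if $g=0$.
\end{corollary}

\begin{remark}
These results fall short of the abundance conjecture in characteristic $p$. They take the divisor $D$ as given and require it to be normal and Cartier. We do not prove that every Calabi--Yau variety has polynomial growth, and Theorem \ref{i-main} says nothing when $\nu\leq g$. The case $\nu=1$, for which we refer to \cite{Tot,BWX,OAI2}, is of a different nature, because our degree estimate needs $\dim B>0$.
\end{remark}

Moving the fibres of a divisor is also the problem one meets in a family, where $D$ is the special fibre. Plurigenera can jump in positive and mixed characteristic, even in all sufficiently divisible degrees (\cite{Bri}), and \cite{BBS} gives conditions which exclude this for surface pairs. For the Iitaka dimension we have a criterion in any dimension.

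\begin{theorem}[Theorem \ref{t-inv}]\label{i-inv}
Let $R$ be a DVR with residue field $k$ and fraction field $K$. Let $X\to\Spec R$ be flat and projective, with geometrically normal and geometrically connected fibres, and let $L$ be a line bundle on $X$ such that $L_k$ is semiample. If the generic fibre of the contraction defined by $L_k$ has growth $0$, then $\kappa(L_K)=\kappa(L_k)$.
\end{theorem}

The hypothesis says that the unipotent fundamental group of $F$ is finite. It allows $H^1(F,\cO_F)\neq0$ and $F$ geometrically non-reduced. For the canonical bundle of a smooth family in mixed characteristic the conclusion also follows from \cite{OAI1}, but in equal characteristic it does not.

\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item A \emph{variety} is an integral separated scheme of finite type over a field. A \emph{contraction} is a projective morphism $f\colon X\to Y$ of integral schemes with $f_*\cO_X=\cO_Y$.
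\item An open subset is \emph{big} if its complement has codimension at least $2$.
\item If $L$ is nef on a projective variety of dimension $n$, then $\nu(L)$ is the largest $i$ with $L^i\cdot H^{n-i}>0$, where $H$ is any nef and big divisor. We call $L$ \emph{abundant} if $\kappa(L)=\nu(L)$.
\item A \emph{subbundle} of a vector bundle is a subsheaf with locally free quotient. We omit pull-backs of line bundles from the notation when no confusion can arise.
\end{enumerate}

\subsection{Numerically flat bundles}

A vector bundle on a projective scheme over a field is \emph{numerically flat} if both it and its dual are nef. Quotients, extensions and tensor products of nef bundles are nef (\cite{Bar}). On a projective variety over an algebraically closed field, numerically flat bundles form an abelian category (\cite{Lan11}). We often use the following fact, which is seen by restricting to curves.
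\begin{equation}\label{e-nowhere}
\parbox{0.8\textwidth}{On a reduced connected projective scheme, a non-zero section of a numerically flat bundle vanishes nowhere.}
\end{equation}

\begin{lemma}\label{l-extend}
Let $T$ be a normal integral scheme, flat and projective over a DVR. Let $E$ be a vector bundle on $T$ which is numerically flat on both fibres. Then every numerically flat subbundle of $E$ on the generic fibre extends to a subbundle $W\subset E$, and $W$ and $E/W$ are numerically flat on both fibres.
\end{lemma}

\begin{proof}
Let $T'$ be the closure of the generic fibre in the Grassmann bundle $\Gr(E)$, and let $W$ be the tautological subbundle on $T'$, of rank $w$. On the fibres $W^\vee$ is nef, and hence so is $L=\det W^\vee$. If $H$ is ample and $e$ is the dimension of the fibres, then $L\cdot H^{e-1}$ vanishes on the generic fibre. By flatness and nefness it vanishes on every component of the special fibre, so $L$ is numerically trivial there. As $L$ is ample over $T$, the birational morphism $T'\to T$ is finite, hence an isomorphism. Finally $W=\bigwedge^{w-1}W^\vee\otimes\det W$ is nef on the fibres, and the same argument applies to $E/W$.
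\end{proof}

\begin{lemma}\label{l-trivial}
Let $T$ be flat and projective over a DVR, with geometrically reduced and geometrically connected fibres. If a vector bundle $W$ on $T$ is trivial on the generic fibre and numerically flat on the special fibre, then it is trivial.
\end{lemma}

\begin{proof}
The module $H^0(T,W)$ is free of rank $\rk W$, and a basis stays linearly independent on the geometric special fibre. By \eqref{e-nowhere} it is linearly independent at every point.
\end{proof}

\subsection{Growth}

Let $F$ be a projective variety over a field $K$ with $H^0(F,\cO_F)=K$, and let $N$ be a line bundle on $F$ with $N^m\simeq\cO_F$ for some $m>0$. We write $\cU=\cU(F,N)$ for the category of vector bundles which are iterated extensions of powers of $N$.

A non-zero map between two powers of $N$ is an isomorphism. By induction on the rank, $\cU$ is therefore closed under kernels and cokernels, and it is an abelian category whose simple objects are the powers of $N$. By \eqref{e-nowhere}, a map from a numerically flat bundle to a power of $N$ is zero or surjective. It follows that every numerically flat subbundle of an object of $\cU$ lies in $\cU$.

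The \emph{top} of an object is its largest semisimple quotient, and its \emph{socle} is its largest semisimple subobject. Its \emph{Loewy length} is the least length of a filtration with semisimple quotients.

\begin{definition}\label{d-growth}
Let $\rho(j)$ be the supremum of the ranks of the objects of $\cU$ with simple top and Loewy length at most $j$. For an integer $g\geq0$, we say that $(F,N)$ has \emph{growth at most $g$} if there is a constant $C$ with $\rho(j)\leq Cj^g$ for all $j\geq1$.
\end{definition}

An object whose top has rank $s$ is a sum of $s$ subobjects with simple top. If its Loewy length is at most $j$, its rank is thus at most $s\rho(j)$. By duality we may use socles in place of tops.

\begin{definition}\label{d-BB}
We say that $F$ is of \emph{Beauville--Bogomolov type}, with abelian factor $A$, if it is geometrically integral and there is a finite flat morphism $h\colon A\times S\to F_{\overline K}$ such that
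\begin{enumerate}
\item $h_*\cO_{A\times S}$ is numerically flat (for instance, $h$ is \'etale or a torsor under a finite group scheme);
\item $A$ is an abelian variety;
\item $S$ is a projective variety which has growth $0$ for every torsion line bundle (for instance, $H^1(S,\cO_S)=0$ and $\operatorname{Pic}S$ is torsion-free).
\end{enumerate}
\end{definition}

\begin{lemma}\label{l-BB}
If $F$ is of Beauville--Bogomolov type with $\dim A=g$, then $(F,N)$ has growth at most $g$ for every torsion line bundle $N$.
\end{lemma}

\begin{proof}
As $\Hom$ commutes with field extensions, we may assume $K=\overline K$. Let $W\in\cU$ have simple socle and Loewy length at most $j$. For every numerically flat $E$ we have $\dim\Hom(E,W)\leq\rk E$, by induction on a composition series of $E$. Taking $E=(h_*\cO)^\vee\otimes N^l$, we see that the socle of $h^*W$ has rank at most $m\deg h$.

Write $h^*N=N_A\boxtimes N_S$ and let $\pi\colon A\times S\to S$ be the projection. By d\'evissage all the sheaves $R^i\pi_*(h^*W\otimes N_A^{-l})$ lie in $\cU(S,N_S)$. For $i=0$ their socles, and hence their ranks, are bounded independently of $W$. So the restriction of $h^*W$ to the generic fibre of $\pi$ has a socle of bounded rank. This restriction is a direct sum of unipotent bundles twisted by powers of $N_A$. By the Fourier--Mukai transform (\cite{Muk}), unipotent bundles on an abelian variety of dimension $g$ correspond to modules of finite length over a power series ring in $g$ variables. A cyclic module of Loewy length at most $j$ has length at most $\binom{j+g-1}{g}$, and the lemma follows.
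\end{proof}

\subsection{The formal neighbourhood of the generic fibre}\label{ss-formal}

Let $X$ be a Noetherian scheme and $D\subset X$ an integral Cartier divisor with ideal $\cI$. Let $f\colon D\to B$ be a contraction with generic fibre $F$, and suppose that $N=\cO_D(D)$ is torsion on $F$. The growth of $F$ always refers to the pair $(F,N|_F)$.

Restricting the structure sheaf of $jD$ to the subset $F$ gives a Noetherian scheme $F_j$, with $F_1=F$. We denote by $\fX$ the formal scheme defined by the $F_j$. A non-zero section of a line bundle $L$ on $\fX$ has a \emph{leading term}, which is a non-zero section of $(L\otimes N^{-i})|_F$ for some $i\geq0$.

Let $\cC_j$ be the category of coherent sheaves on $F_j$ which are iterated extensions of powers of $N|_F$. As before it is abelian, and $\cC_1=\cU$. If $M\in\cC_j$, then $\cI^iM\in\cC_j$, because it is the image of $\cI^i\otimes M\to M$. Hence $\cI^iM/\cI^{i+1}M\in\cU$.

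\subsection{Criteria for abundance}

\begin{lemma}\label{l-cover}
Let $X$ be a geometrically integral and geometrically normal projective variety of dimension $n$, and let $L$ be a nef line bundle with $\nu(L)=\nu$. Suppose there are a field extension $\Omega$ of the ground field, a projective variety $G$ over $\Omega$ with $\dim G\geq n-\nu$, and a finite morphism $G\to X_\Omega$ such that $G\to X$ is dominant and $L|_G$ is torsion. Then $L$ is abundant.
\end{lemma}

\begin{proof}
We may assume that both fields are algebraically closed. The image of $G$ is the geometric generic member of a family of subvarieties $\mathcal G\subset X\times T$ which dominates $X$, and $L$ is torsion on the normalisation of a general member. Cutting $T$ with general hyperplanes, we arrange that $\mathcal G\to X$ is generically finite, so that $\dim T\leq\nu$. Using the Hilbert scheme and an alteration (\cite{dJ}), we make $T$ smooth and projective and $\mathcal G\to T$ flat. After normalising $\mathcal G$, we have an equidimensional contraction $u\colon\mathcal G\to T$ such that $L$ is torsion on the generic fibre.

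A nef divisor which is $\bQ$-linearly trivial on the generic fibre of an equidimensional contraction of normal varieties with $\bQ$-factorial base is a pull-back (\cite[Lemma 2.17]{CT}, \cite[Lemma 3.2]{BBS}). Thus $L|_{\mathcal G}\sim_\bQ u^*M$, where $M$ is nef with $\nu(M)=\nu\geq\dim T$. So $M$ is big and $\kappa(L)=\kappa(M)=\nu$.
\end{proof}

\begin{lemma}\label{l-hodge}
Let $\mu\colon X'\to X$ be a birational morphism of projective $n$-folds over an algebraically closed field. Let $H$ be very ample on $X$, let $D$ be nef on $X$ with $\nu(D)=\nu<n$, and let $M$ be nef on $X'$. If $D^\nu\cdot M\cdot H^{n-\nu-1}=0$, then $(D+M)^{\nu+1}\cdot H^{n-\nu-1}=0$.
\end{lemma}

\begin{proof}
Cutting with general members of $|H|$, we reduce to $n=\nu+1$. If $D+M$ were big, then $D+M-\epsilon H$ would be $\bQ$-linearly equivalent to an effective divisor for some $\epsilon>0$. This would give $0=D^\nu\cdot(D+M)\geq\epsilon D^\nu\cdot H>0$.
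\end{proof}

\section{Fibrations from divisors with fibres of polynomial growth}

Throughout this section $k$ is algebraically closed of characteristic $p>0$, and $X\subset\mathbb P$ is a normal projective variety of dimension $n$ with hyperplane bundle $H$. We fix a normal prime Cartier divisor $D$ such that $N=\cO_D(D)$ is semiample. Thus there are a contraction $f\colon D\to B$, an integer $m>0$ and an ample line bundle $A$ with $N^m=f^*A$. We write $K=k(B)$ and let $F$ be the generic fibre of $f$. The divisor $D$ is nef with $\nu=\nu(D)=\dim B+1$. Until Theorem \ref{t-main} we assume $2\leq\nu<n$.

Let $Y$ be the intersection of $X$ with $n-\nu$ general hyperplanes, and let $Y_0=Y\cap D$. Both are integral, and $Y_0\to B$ is generically finite, say of degree $d$. The generic point $y$ of $Y_0$ is a closed point of $F$.

For $B^\circ\subset B$ open we put $D^\circ=f^{-1}(B^\circ)$. We only consider big open subsets $B^\circ$ which are smooth, and over which $f$ is flat and $Y_0\to B$ is finite and flat. For a vector bundle $W$ on $D^\circ$ we define
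\[
\deg W=\frac{m}{d\,(A^{\nu-1})}\;\operatorname{Nm}_{Y_0/B}(\det W|_{Y_0})\cdot A^{\nu-2}.
\]
This is additive, unchanged by shrinking $B^\circ$, takes values in a discrete subgroup of $\bQ$, and satisfies $\deg N=1$. A line bundle with a section that does not vanish at $y$ has degree $\geq0$, with equality only if the section has no zero on $Y_0\cap D^\circ$.

We call $W$ \emph{admissible} if $W|_F\in\cU$ and $W$ is numerically flat on the fibre over every point of codimension one in $B$. Given a section $e$ of $W\otimes H^l$ on $Y_0\cap D^\circ$, there is a smallest subobject of $W|_F$ whose fibre at $y$ contains $e(y)$. We call it the subobject \emph{generated} by $e$.

We begin with the degree estimate.

\begin{proposition}\label{p-degree}
There is an integer $c_1>0$, and for every $r$ there is an integer $c_0(r)$, with the following property. Let $W$ be an admissible bundle of rank $w\leq r$ on some $D^\circ$. Suppose that $W|_F$ is generated by a section $e$ of $W\otimes H^l$ on $Y_0\cap D^\circ$, where $l\geq0$. Then
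\[
\deg W\geq-(c_1l+c_0(r))\,w.
\]
\end{proposition}

\begin{proof}
Since $A$ is big on $Y_0$, we can fix $c>0$ and a non-zero section $u$ of $A^{c}\otimes H^{-1}$ on $Y_0$. We will take $c_1=mc$.

We first construct a cover which depends only on $r$. For a proper variety over a field of characteristic $p$, the group $H^1(\cO)$ is killed by a finite cover (\cite{HH,Bha}). Pass to a finite cover of $F$ on which $N$ is trivial, and then apply this $r$ times. On the resulting cover, every object of $\cU$ of rank at most $r$ is trivial. Let $h\colon\widetilde D\to D$ be the normalisation of $D$ in this cover, and let $\widetilde f\colon\widetilde D\to\widetilde B$ be the Stein factorisation of $\widetilde D\to B$.

Replace $\widetilde B$ by a finite cover and $\widetilde D$ by the normalised reduced base change. In this way we arrange that the generic fibre $\widetilde F$ of $\widetilde f$ is geometrically normal, and that $\widetilde f$ has a rational section $\sigma$ lying over $y$. Only finitely many fibres over points of codimension one then fail to be geometrically reduced. By the reduced fibre theorem (\cite[Tag 09IL]{Stacks}), one further such replacement makes all of them geometrically reduced.

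Let $\Sigma$ be the finite $B$-scheme given by the Stein factorisation of $\widetilde D\times_D\widetilde D\to B$, with its two projections $p_1,p_2\colon\Sigma\to\widetilde B$. Fix $c'\geq0$ and finitely many maps $\lambda_\alpha\colon p_{2*}\cO_\Sigma\to A^{c'}$ on $\widetilde B$ which generically form a basis of the dual of $p_{2*}\cO_\Sigma$. None of these choices involves $W$ or $l$.

Now let $W$ be given. By Lemma \ref{l-trivial}, after shrinking $B^\circ$ to a smaller big open subset, we have $h^*W=\widetilde f^*W'$ for a vector bundle $W'$ on the preimage $\widetilde B^\circ$ of $B^\circ$. We may also assume that $\sigma$ is defined on $\widetilde B^\circ$, so that $W'=\sigma^*h^*W$. By the projection formula, the descent datum of $h^*W$ is an isomorphism $\theta\colon p_1^*W'\to p_2^*W'$. We obtain $\cO_B$-linear operators
\[
T_\alpha\colon W'\to W'\otimes A^{c'},\qquad T_\alpha(s)=(1\otimes\lambda_\alpha)\,\theta(p_1^*s).
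\]
The section $eu^l$ pulls back to a section $e'$ of $W'\otimes A^{cl}$. Let $S_i$ be the subspace of the generic stalk of $W'$ spanned over $k(\widetilde B)$ by the sections $T_{\alpha_1}\cdots T_{\alpha_j}(e')$ with $j\leq i$. There is an $i\leq r$ with $S_i=S_{i+1}$, and $S=S_i$ then satisfies $\theta(p_1^*S)\subset p_2^*S$.

Thus the trivial subbundle $S\otimes\cO_{\widetilde F}$ of $h^*W|_{\widetilde F}$ descends at the generic point of $F$. In other words, the image of the corresponding morphism $\widetilde F\to\Gr(W|_F)$ is birational to $F$. This image is finite over $F$, and $F$ is normal, so it defines a subbundle of $W|_F$. The subbundle is numerically flat, because its pull-back is trivial, and its fibre at $y$ contains $e(y)$. Hence it is all of $W|_F$.

It follows that $W'\otimes A^{cl+rc'}$ is generically generated by sections over $\widetilde B^\circ$, after enlarging $c'$ at the outset so that $A^{c'}$ has a non-zero section. Taking determinants gives $\deg W\geq-m(cl+rc')w$.
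\end{proof}

We now describe the elementary modifications. Fix $a\geq1$ and a power $q$ of $p$. Let $v_1,\dots,v_r$ be a basis of $H^0(\mathbb P,\cO(a))$, and put
\[
e=(v_1^q,\dots,v_r^q)\in H^0(Y,\cO_Y^r\otimes H^{aq}).
\]
We construct vector bundles $\cO^r=\cE_0\supset\cE_1\supset\cdots$. Each $\cE_i$ is defined on $(X\setminus D)\cup D^\circ$ for some $B^\circ$ depending on $i$. It has two properties: $\cE_i|_{D^\circ}$ is admissible, and $e$ is a section of $\cE_i|_Y\otimes H^{aq}$.

Suppose $\cE_i$ is given. By Lemma \ref{l-extend}, after shrinking $B^\circ$, the subobject of $\cE_i|_F$ generated by $e$ extends to an admissible subbundle $W_i\subset\cE_i|_{D^\circ}$ with admissible quotient $Q_i$. We set
\[
\cE_{i+1}=\ker(\cE_i\to Q_i).
\]
This sheaf is locally free because $D$ is Cartier. Its formation commutes with restriction to $Y$, and $e$ maps to zero in $Q_i|_{Y_0}\otimes H^{aq}$ because $Y_0$ is integral. Moreover there is an exact sequence
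\begin{equation}\label{e-langton}
0\to Q_i\otimes N^{-1}\to\cE_{i+1}|_{D^\circ}\to W_i\to0.
\end{equation}
So $\cE_{i+1}$ again has both properties. We write $w_i(q)=\rk W_i$.

\begin{lemma}\label{l-ranks}
The sequence $w_i=w_i(q)$ is non-decreasing, and for all $j$ we have
\begin{enumerate}
\item $w_j\leq md\,\rho(j+1)$;
\item $\sum_{i<j}(w_j-w_i)\leq(c_1aq+c_0(r))\,w_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $F$, the image of $W_{i+1}\to W_i$ is a subobject containing $e$, so this map is surjective. By \eqref{e-langton}, the map $Q_i\otimes N^{-1}\to Q_{i+1}$ is then surjective on $F$ as well. By composition we get maps $\cO^r\otimes N^{-j}\to Q_j$ which are surjective on $F$.

In particular each $Q_i|_F$ is semisimple. The kernel of $W_{i+1}\to W_i$ lies in $Q_i\otimes N^{-1}$, so $W_j|_F$ has Loewy length at most $j+1$. A morphism $W_j|_F\to N^l|_F$ is determined by the image of $e(y)$, which lies in a $K$-vector space of dimension $d$. Hence the top of $W_j|_F$ has rank at most $md$, and (1) follows.

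We also obtain $\deg Q_j\geq-j(r-w_j)$, while \eqref{e-langton} gives $\deg\cE_j|_{D^\circ}=-\sum_{i<j}(r-w_i)$. Therefore $\deg W_j\leq-\sum_{i<j}(w_j-w_i)$, and (2) follows from Proposition \ref{p-degree}.
\end{proof}

We have no control over $c_0(r)$ as $a$ grows, so we must take $q$ large. The next lemma shows that this costs nothing, because the ranks for $q$ grow $q$ times more slowly.

\begin{lemma}\label{l-frob}
For all $j\geq1$ we have $w_{jq}(q)\leq2\,w_{2j}(1)$.
\end{lemma}

\begin{proof}
Let $\cE_i'$ be the bundles constructed with $q=1$, and let $\Phi$ be the $q$-th power Frobenius of $X$. Let $M$ be the restriction of $\cO^r/\Phi^*\cE_{2j}'$ to $\fX$. Each quotient $\Phi^*\cE_i'/\Phi^*\cE'_{i+1}$ is a vector bundle on $F_q$ whose restriction to $F$ is the Frobenius pull-back of an object of $\cU$. Hence $M\in\cC_{2jq}$, and its length is $q\sum_{i<2j}(r-w_i(1))$. Since $e$ is the Frobenius pull-back of $(v_1,\dots,v_r)$, its image in $M|_Y\otimes H^{aq}$ is zero.

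We claim that $\cO^r\to M$ maps $\cE_i$ into $\cI^iM$. If this holds for $i$, we get a morphism $\alpha\colon\cE_i|_F\to\cI^iM/\cI^{i+1}M$ in $\cU$. As $Y$ is integral and not contained in $D$, we have $\mathcal Tor_1^{\cO_X}(\cO_D,\cO_Y)=0$. So restriction to $Y$ is exact on $\cC_{2jq}$, and $(\cI^iM/\cI^{i+1}M)|_Y$ injects into $(M/\cI^{i+1}M)|_Y$. It follows that $\alpha(e)=0$. Thus $\alpha$ kills $W_i$, which proves the claim for $i+1$.

Consequently $M$ is a quotient of $\cO^r/\cE_{2jq}$, which has length $\sum_{i<2jq}(r-w_i(q))$. Comparing lengths and using monotonicity, we find
\[
jq\,w_{jq}(q)\leq\sum_{i<2jq}w_i(q)\leq q\sum_{i<2j}w_i(1)\leq 2jq\,w_{2j}(1).\qedhere
\]
\end{proof}

\begin{proposition}\label{p-formal}
Suppose that $F$ has growth at most $g$. Then there are $a$, $q$ and $B^\circ$ with the following property. On the formal completion $\widehat X^\circ$ of $X$ along $D^\circ$ there is a vector bundle $\cW\subset\cO^r$ such that
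\begin{enumerate}
\item $\cW|_F\in\cU$, and $\cW$ is a subbundle of $\cO^r$ after inverting a local equation of $D$;
\item $e$ is a section of $\cW|_Y\otimes H^{aq}$;
\item $\rk\cW<\binom{a+g+1}{g+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $b=c_1a+1$. Since $\rho(4b+1)=O(a^g)$, we can fix $a$ such that
\[
4md\,\rho(4b+1)<\binom{a+g+1}{g+1}.
\]
This determines $r$, and we choose $q\geq c_0(r)$. For $j\geq2bq$, Lemma \ref{l-ranks}(2) gives $2bq\,(w_j(q)-w_{2bq}(q))\leq bq\,w_j(q)$. Together with Lemma \ref{l-frob} and Lemma \ref{l-ranks}(1), this yields
\[
w_j(q)\leq2\,w_{2bq}(q)\leq4\,w_{4b}(1)\leq4md\,\rho(4b+1).
\]

For large $j$ the rank of $W_j$ is constant. The map $W_{j+1}\to W_j$ is then an isomorphism on $F$, so $\deg W_{j+1}\leq\deg W_j$. These degrees are discrete, and they are bounded below by Proposition \ref{p-degree}. Hence they too are constant, say for $j\geq j_0$.

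For such $j$, the determinant of $W_{j+1}\to W_j$ has no zero on $Y_0$. By \eqref{e-nowhere} it has no zero on the fibres over points of codimension at most one. As $f$ is flat over $B^\circ$, it has no zero at all. So $W_{j+1}$ splits the sequence \eqref{e-langton} wherever it is defined. Since $D$ is normal, the splitting extends across subsets of codimension two. We can therefore keep $B^\circ$ fixed for all $j\geq j_0$, and the maps $Q_j\otimes N^{-1}\to Q_{j+1}$ are isomorphisms.

It follows that $\cE_{j_0}/\cE_{j_0+l}$ is a vector bundle on $lD^\circ$ for every $l\geq1$, and that these bundles are compatible with restriction. They define a locally free quotient of $\cE_{j_0}|_{\widehat X^\circ}$ in which $e$ vanishes. We take $\cW$ to be the kernel.
\end{proof}

It remains to turn this formal bundle into a fibration.

\begin{theorem}\label{t-main}
Suppose that $\nu\geq2$ and that $F$ has growth at most $g$. Then there are a birational morphism $\mu\colon X'\to X$ and a contraction $\varphi\colon X'\to Z$ of normal projective varieties such that $\nu(D|_G)\leq\nu-\dim Z\leq g$, where $G$ is the normalisation of the reduced geometric generic fibre of $\varphi$. If $D|_G$ is abundant, then $D$ is abundant.
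\end{theorem}

\begin{proof}
If $\nu=n$ we take $Z=X$, so we assume $\nu<n$. Let $\cW$ be as in Proposition \ref{p-formal}, and let $w$ be its rank. Its Pl\"ucker coordinates $P_I$ are sections of $\det\cW^\vee$. Dividing them by the largest possible power of the equation of $D$, we regard them as sections of a line bundle $\cL$ on $\widehat X^\circ$ which do not all vanish on $D^\circ$. As $\cL|_F$ is a power of $N|_F$, they have no common zero on $F$. So they define a morphism
\[
\iota\colon\fX\to X\times\Gr(w,r).
\]
Let $T$ be the smallest closed subscheme through which $\iota$ factors. Considering leading terms, we see that $T$ is integral and dominates $X$. Let $\psi\colon T\to\Gr(w,r)$ be the projection and $M=\psi^*\cO(1)$.

\medskip\noindent\emph{Step 1: $\dim T=n$.}
This is a variant of an argument of Hartshorne (\cite{Har}). For $l\gg0$ the space $H^0(T,(H\otimes M)^l)$ is spanned by forms in the coordinates, so it embeds in $H^0(\widehat X^\circ,(H\otimes\cL)^l)$. It suffices to show that
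\[
\sum_{i\geq0}h^0\bigl(D^\circ,(H\otimes\cL)^l\otimes N^{-i}\bigr)=O(l^n).
\]
Fix a smooth closed point $x\in D^\circ$. Let $\Omega$ be an algebraic closure of $k(D)$, and let $\xi\in D^\circ(\Omega)$ be the generic point. As $B^\circ$ is big, there is a complete irreducible curve in $B^\circ_\Omega$ through $f(x)$ and $f(\xi)$. Its preimage is irreducible, because $f$ is flat over $B^\circ$ and $F$ is geometrically irreducible. So this preimage contains a complete irreducible curve $C$ through $x$ and $\xi$, and $N\cdot C>0$.

A non-zero section of $(H\otimes\cL)^l\otimes N^{-i}$ on $D^\circ$ does not vanish at $\xi$. Its order at $x$ is therefore at most $l\,(H\otimes\cL)\cdot C-i\,N\cdot C$. Thus the sum has $O(l)$ non-zero terms, each of size $O(l^{n-1})$.

\medskip\noindent\emph{Step 2: $D^\nu\cdot M\cdot H^{n-\nu-1}=0$ on $T$.}
Let $X_1$ be the intersection of $X$ with $n-\nu-1$ general hyperplanes. By Bertini's theorem, its reduced preimage $T_1\subset T$ is a variety of dimension $\nu+1$, and $F\cap X_1$ is an integral curve over $K$. If the intersection number is not zero, then the nef divisor $D+M$ is big on $T_1$. So $l(D+M)-H$ has a non-zero section on $T_1$ for some $l$. The image of $\fX\cap X_1$ is dense in $T_1$, since it dominates $X_1$. Hence the section pulls back to a non-zero section on $\fX\cap X_1$. Its leading term is a non-zero section of a line bundle of negative degree on $F\cap X_1$, which is absurd.

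\medskip\noindent\emph{Step 3: $\dim\psi(T)\geq\nu-g$.}
Let $Y'\subset T$ be the closure of the image of $\Spec\widehat\cO_{Y,y}$ under $\iota$. It dominates $Y$, so $\dim Y'\geq\nu$. By Proposition \ref{p-formal}(2), every point $(x,\Lambda)$ of $Y'$ satisfies
\[
(v_1(x)^q,\dots,v_r(x)^q)\in\Lambda.
\]
If $\dim\psi(T)<\nu-g$, then some fibre of $\psi|_{Y'}$ contains a subvariety $V\subset Y$ of dimension $g+1$. As $k$ is perfect, the vectors $(v_1(x),\dots,v_r(x))$ with $x\in V(k)$ then span a space of dimension at most $w$. On the other hand, a finite linear projection $V\to\mathbb P^{g+1}$ shows that they span a space of dimension at least $\binom{a+g+1}{g+1}$. This contradicts Proposition \ref{p-formal}(3).

\medskip\noindent\emph{Step 4: construction of $\varphi$.}
Choose $J$ with $P_J\neq0$, and let $E$ be the push-forward to $X$ of the divisor of $P_J$ on the normalisation of $T$. By Step 2 we have $D^\nu\cdot E\cdot H^{n-\nu-1}=0$. Consider the characteristic polynomials over $k(X)$ of the functions $P_I/P_J\in k(T)$. Their coefficients have poles only along $E$. By Step 3, these coefficients generate a field of transcendence degree $z\geq\nu-g$.

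Let $X'$ be the normalised graph of the rational map which they define, and let $M'$ be the pull-back of the hyperplane class to $X'$. Let $\varphi\colon X'\to Z$ be the contraction defined by $M'$, so that $\dim Z=z$. The class $\mu_*M'$ is represented by a divisor supported on $E$, so $D^\nu\cdot M'\cdot H^{n-\nu-1}=0$. Lemma \ref{l-hodge} now gives $(D+M')^{\nu+1}\cdot H^{n-\nu-1}=0$. All terms in the expansion of this number are non-negative. Hence $z\leq\nu$ and
\[
D^{\nu-z+1}\cdot M'^{\,z}\cdot H^{n-\nu-1}=0.
\]
The last equality says that $\nu(D|_G)\leq\nu-z$.

\medskip\noindent\emph{Step 5: abundance.}
Suppose that $\kappa(D|_G)=\nu(D|_G)=s$. On a birational model of $G$, write $lD\sim P+E'$, where $E'\geq0$ and $|P|$ is free with image of dimension $s$. With $t=\dim G-s-1$ we have
\[
D\cdot P^s\cdot H^t\leq l^sD^{s+1}\cdot H^t=0.
\]
So $D$ is numerically trivial on the geometric generic fibre of the contraction defined by $P$. The image of this fibre in $X$ is a subvariety, defined over a larger field, which dominates $X$ and has dimension $n-z-s\geq n-\nu$. The restriction of $D$ to it is effective and numerically trivial, hence zero. We conclude by Lemma \ref{l-cover}.
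\end{proof}

\section{Applications to invariance of the Kodaira dimension}

The special fibre of a family has trivial normal bundle, so the degree estimate of the previous section is not available. When the growth is $0$ we can do without it. The argument uses the projective cover of $\cO_F$, which is the universal non-commutative deformation of $\cO_F$ in the sense of \cite{Kaw18}.

\begin{proposition}\label{p-det}
In the setting of Subsection \ref{ss-formal}, suppose that $F$ has growth $0$. Then there is an integer $r>0$ with the following property. For every line bundle $L$ on $\fX$ and every nowhere vanishing section $s\in H^0(F,L|_F)$, the section $s^r$ lifts to $H^0(\fX,L^r)$.
\end{proposition}

\begin{proof}
Let $\rho$ be a bound for the ranks of the objects of $\cU$ with simple top. If $P\in\cC_j$ has top $\cO_F$, then $P/\cI P$ has rank at most $\rho$, so $P$ has length at most $j\rho$. Choose such an object $P_j$ of maximal length.

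A non-split extension of $P_j$ by a simple object would have the same top and greater length. So no such extension exists in $\cC_j$, and $P_j$ is the projective cover of $\cO_F$ in $\cC_j$. By uniqueness of projective covers, $P_{j+1}/\cI^jP_{j+1}\simeq P_j$. The $P_j$ therefore define a coherent sheaf $P$ on $\fX$. By projectivity, $P$ surjects onto $\cO_\fX$.

Let $E$ be the quotient of $P$ by its $\cI$-power torsion. For $j\gg0$ we have $E|_F\otimes N^{-j}\simeq\cI^jP/\cI^{j+1}P\in\cU$. Hence $E$ is a vector bundle of some rank $r>0$, and $E|_F$ is an object of $\cU$ with top $\cO_F$.

By projectivity again, $s\colon\cO_F\to L|_F$ lifts to a map $P\to P\otimes L$, which induces $\tau\colon E\to E\otimes L$. The endomorphism $s^{-1}\tau|_F$ of $E|_F$ is the identity on the top, so it is unipotent. Thus $\det\tau\in H^0(\fX,L^r)$ restricts to $s^r$.
\end{proof}

\begin{theorem}\label{t-inv}
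Let $R$ be a DVR with residue field $k$ and fraction field $K$. Let $X\to\Spec R$ be flat and projective, with geometrically normal and geometrically connected fibres, and let $L$ be a line bundle on $X$ such that $L_k$ is semiample. If the generic fibre $F$ of the contraction $f\colon X_k\to B$ defined by $L_k$ has growth $0$, then $\kappa(L_K)=\kappa(L_k)$.
\end{theorem}

\begin{proof}
The line bundle $L_K$ is nef, with $\nu(L_K)=\nu(L_k)=\dim B$. Apply Proposition \ref{p-det} to the divisor $D=X_k$. It shows first that some power of $L$ is trivial on $\fX$.

Next let $\varpi\in R$ be a uniformiser, and put $\Lambda=H^0(\fX,\cO_\fX)$. This ring is $\varpi$-adically complete and has no $\varpi$-torsion. The quotient $\Lambda/\varpi$ is a $k$-subalgebra of $k(B)$, and by Proposition \ref{p-det} it contains all $r$-th powers. So $\Lambda/\varpi$ is a field over which $k(B)$ is finite, and $\Lambda$ is a complete DVR.

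The morphism $\fX\to X\times_R\Spf\Lambda$ is finite, since it is finite modulo $\varpi$. By Grothendieck's existence theorem it is the completion of a finite morphism $\mathcal G\to X_\Lambda$. The scheme $\mathcal G$ is flat over $\Lambda$ with integral special fibre $F$, so it is integral, and a power of $L$ is trivial on it. It dominates $X$, because a section of a line bundle on $X$ which vanishes on $\fX$ is zero. The generic fibre of $\mathcal G$ has dimension $\dim X_K-\nu(L_K)$, so Lemma \ref{l-cover} gives $\kappa(L_K)=\dim B$.
\end{proof}

The following example shows that in Proposition \ref{p-det} the growth condition cannot be replaced by triviality of the canonical bundle. This is why the proof of Theorem \ref{t-main} has to use the whole of $B$, and not only a neighbourhood of the generic fibre.

\begin{example}
Let $k$ be algebraically closed of characteristic $p>2$, and let $\Gamma=1+p\mathbb Z_p\simeq\mathbb Z_p$. Let $E$ be an ordinary elliptic curve, and let $\widetilde E\to E$ be a connected pro-\'etale $\Gamma$-torsor. Let $u\in\Gamma$ act on $k[[t]]$ by $1+t\mapsto(1+t)^u$. The action on each $k[t]/(t^j)$ factors through a finite group, so we can form the smooth formal surface
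\[
\fX=(\widetilde E\times\Spf k[[t]])/\Gamma.
\]
The action fixes $t$ modulo $t^2$, and it fixes the form $dt/(1+t)$. Hence the curve $E\subset\fX$ has trivial normal bundle, and $\omega_\fX\simeq\cO_\fX$. Nevertheless $H^0(\fX,\cO_\fX)=k[[t]]^\Gamma=k$. Indeed, a non-constant invariant would make $k((t))$ finite over the fixed field of the infinite group $\Gamma$. So no multiple of $E$ is a fibre.
\end{example}

\end{document}
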